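\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\,\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\title[Optimal bounds for the area of ideal triangles]{Optimal bounds for the area of ideal triangles in $\delta$-hyperbolic Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction and statements}

This paper determines how large, and how small, the supremum of the areas of ideal triangles can be in a Hilbert geometry whose constant of Gromov hyperbolicity is given.

A \emph{convex domain} is a nonempty bounded open convex set $\cC\subset\R^n$, $n\geq2$, or a projective image of such a set. Its Hilbert distance is
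$$
d_\cC(p,q)=\frac12\ln\frac{\|q-a\|\,\|p-b\|}{\|p-a\|\,\|q-b\|},
$$
where $a,b\in\partial\cC$ and $a,p,q,b$ are aligned in this order. It comes from a Finsler metric $F_\cC$, with unit balls $B_\cC(p)$. When $n=2$, the \emph{Hilbert measure} $\mu_\cC$ has density $h_\cC(p)=\pi/|B_\cC(p)|$ with respect to the Lebesgue measure $|\cdot|$. An \emph{ideal triangle} is a nondegenerate affine triangle which meets $\partial\cC$ exactly at its three vertices. Its area is measured in the plane section of $\cC$ containing it.

We compare two invariants with values in $[0,+\infty]$:
\begin{itemize}
\item $\cA(\cC)$, the supremum of the areas of the ideal triangles;
\item $\delta(\cC)$, the least $\delta$ for which $(\cC,d_\cC)$ is $\delta$-hyperbolic, meaning that every point of a side of a geodesic triangle is at distance at most $\delta$ from the union of the two other sides.
\end{itemize}

Colbois, Vernicos and Verovic \cite{cvv08} proved that $\cA$ is finite if and only if $\delta$ is. In one direction they bound $\cA$ from below by a linear function of $\delta$, by fitting a ball of radius $\delta/4$ in a triangle. With Vernicos' later estimate for the volume of balls \cite{ver}, the same argument gives a quadratic bound, though not the best constant. In the other direction they obtain $\cA\leq V(\delta)$ by contradiction, from the compactness and regularity results of Benoist \cite{ben}. This yields no estimate of $V(\delta)$, and we know of none in the literature. The works \cite{ac,wol,fm} estimate the areas of inscribed polygons in terms of Fock--Goncharov coordinates; for a general domain they provide lower bounds.

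We prove the following.

\begin{theo}\label{main}
Every convex domain $\cC$ satisfies, with $\delta=\delta(\cC)$,
$$
\frac{\pi}{3}\,\delta^2\;\leq\;\cA(\cC)\;\leq\;\frac{\pi^3}{8}\,(\delta+7)\,e^{\delta}.
$$
Both orders of growth and both leading constants are optimal, already among plane domains: as $t\to+\infty$,
$$
\inf_{\delta(\cC)\geq t}\cA(\cC)\sim\frac\pi3\,t^2
\qquad\text{and}\qquad
\sup_{\delta(\cC)\leq t}\cA(\cC)\sim\frac{\pi^3}{8}\,t\,e^t .
$$
\end{theo}

This gives the asymptotically best dimension-free constants in the two implications of the main theorem of \cite{cvv08}. It also shows that these two implications require different thresholds when $\delta$ is large. We do not claim that the lower order term $7e^\delta$ is optimal.

The lower bound is proved in Section~\ref{seclow} (Theorem~\ref{low}). As in \cite{cvv04,ac}, we compare $\cC$ with a triangle containing it. The upper bound is proved in Section~\ref{secup} (Theorem~\ref{up}). An inequality of Eggleston \cite{egg} and the projective duality of the Funk volume, due to Faifman \cite{fai}, replace the area by an integral over the dual domain. The main point is then Proposition~\ref{contraction}, which gives the rate at which a cusp of an ideal triangle must narrow. Section~\ref{secex} contains the two families of extremal examples. Two elementary lemmas are left to an appendix.

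\medskip
We shall use the following classical facts throughout.

\begin{enumerate}
\item If $\cC$ is not strictly convex, then $\cA(\cC)=+\infty$ by \cite[Corollaire 6.1]{cvv04}, and $\delta(\cC)=+\infty$ by \cite{ben}. If it is, geodesics are segments \cite{dlh}, so $\cA$ and $\delta$ are the suprema of their values on plane sections. \emph{We may therefore assume that $\cC$ is plane and strictly convex.}

\item The distance $d_\cC$ and the measure $\mu_\cC$ are projectively invariant, and decrease when $\cC$ increases. For a triangular domain, seen as the quadrant $\{x,y>0\}$ or as the half-strip $\{x_1<x<x_2,\ y>0\}$, the density is respectively (see \cite{cvv04})
\begin{equation}\label{hex}
\frac{\pi}{12\,xy}\qquad\text{or}\qquad\frac{\pi\,(x_2-x_1)}{12\,(x-x_1)(x_2-x)\,y}.
\end{equation}

\item Let $\Gamma\subset\R^3$ be the closed convex cone over $\cC$, and $\Gamma^*$ the set of nonzero linear forms which are nonnegative on $\Gamma$. We use the same letter for a point of $\overline\cC$ and for a lift of it to $\Gamma$. With $\xi$ ranging over $\Gamma^*$,
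\begin{align}
e^{2d_\cC(p,q)}&=\max_\xi\frac{\xi(p)}{\xi(q)}\cdot\max_\xi\frac{\xi(q)}{\xi(p)},\label{dist}\\
2F_\cC(p,v)&=\max_\xi\frac{\xi(v)}{\xi(p)}-\min_\xi\frac{\xi(v)}{\xi(p)}.\label{fins}
\end{align}
\end{enumerate}

\section{From bounded area to $\delta$-hyperbolicity}\label{seclow}

This section is devoted to the first inequality.

\begin{theo}\label{low}
Every convex domain satisfies $\cA(\cC)\geq\frac\pi3\,\delta(\cC)^2$.
\end{theo}

It follows from the next proposition.

\begin{prop}\label{proplow}
If $\delta(\cC)>R\geq\sqrt3$, some ideal triangle has area at least $\pi R^2/3$.
\end{prop}

Indeed, this settles the case $\delta(\cC)>\sqrt3$. In the remaining case it suffices to recall that every convex domain has an ideal triangle of area at least $\pi$ \cite[Th\'eor\`eme 2]{cvv04}.

We first express the distance from a point to a side by means of linear forms. Let $abc$ be an ideal triangle and $p$ a point of the open side $ab$. We choose the lifts so that
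\begin{equation}\label{lifts}
p=a+b\qquad\text{and}\qquad\max_{\xi\in\Gamma^*}\xi(c)/\xi(p)=1 .
\end{equation}
The set $D=\{(\xi(a),\xi(c)):\xi\in\Gamma^*,\ \xi(p)=1\}$ is then a compact convex subset of $[0,1]^2$. It meets the four sides of this square, as one sees from the supporting forms at $a$, $b$, $c$ and from a form achieving the maximum in \eqref{lifts}.

\begin{lema}\label{square}
With this notation, the following hold.
\begin{enumerate}[1)]
\item $(1/2,1/2)\in D$.
\item If $0<\kappa\leq1/2$ and $d_\cC(p,ac)>\frac12\ln(1/\kappa)$, then $(\kappa,\kappa)\in D$.
\item If $d_\cC(p,ac)\leq\delta$, then $\xi(p)\leq e^{2\delta}(\xi(a)+\xi(c))$ for all $\xi\in\Gamma^*$.
\end{enumerate}
\end{lema}

\begin{proof}
Suppose that $(\kappa,\kappa)\notin D$, with $0<\kappa\leq1/2$. There are $\lambda,\mu\in\R$ such that $\lambda s+\mu t>(\lambda+\mu)\kappa$ for all $(s,t)\in D$. If $\lambda+\mu<0$, with for instance $\lambda\leq\mu$, then on the side $s=1$ we have
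$$
\lambda s+\mu t\leq\max(\lambda,\lambda+\mu)\leq(\lambda+\mu)/2\leq(\lambda+\mu)\kappa,
$$
which is impossible. So $\lambda+\mu\geq0$, and the sides $t=0$ and $s=0$ show that $\lambda,\mu>0$. Normalise by $\lambda+\mu=1$. The same two sides give $\lambda,\mu>\kappa$, hence $\kappa<1/2$, which proves 1). Moreover $q=\lambda a+\mu c$ satisfies $\kappa<\xi(q)/\xi(p)\leq1$ on $\Gamma^*$. By \eqref{dist}, this proves 2).

For 3), take $q=\lambda a+\mu c$ at distance at most $\delta$ from $p$, lifted so that $\xi(p)\leq\xi(q)\leq e^{2\delta}\xi(p)$ on $\Gamma^*$. Since $D$ meets the sides $s=1$ and $t=1$, we get $\lambda,\mu\leq e^{2\delta}$.
\end{proof}

\begin{lema}\label{matrix}
Let $\delta(\cC)>R>\frac12\ln2$ and $\kappa=e^{-2R}$. There exist an ideal triangle $abc$ and forms $\alpha,\beta,\gamma\in\Gamma^*$ whose values at suitable lifts of the vertices are
$$
\begin{array}{c|ccc}
&a&b&c\\\hline
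\alpha&1-\kappa&\kappa&\kappa\\
\beta&\kappa&1-\kappa&\kappa\\
\gamma&\gamma_a&\gamma_b&1
\end{array}
\qquad\text{with }\gamma_a+\gamma_b=1 .
$$
\end{lema}

\begin{proof}
Lemma~\ref{ideal} provides an ideal triangle and a point $p\in ab$ at distance more than $R$ from $ac$ and $bc$. Use the lifts \eqref{lifts}, and let $\gamma$ achieve the maximum there, with $\gamma(p)=1$. Point 2) of Lemma~\ref{square} gives $\beta$, and it gives $\alpha$ after exchanging $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplow}]
Take $T=abc$ from Lemma~\ref{matrix} and put $E=1/\kappa>31$. The three forms are independent. In the chart $x=\alpha/(\alpha+\beta)$, $y=\gamma/(\alpha+\beta)$, the domain $\cC$ lies in the half-strip $\{0<x<1,\ y>0\}$, and
$$
a=(1-\kappa,\gamma_a),\qquad b=(\kappa,\gamma_b),\qquad c=(1/2,E/2).
$$
Let $x=\kappa+\tau(1/2-\kappa)$ with $0<\tau\leq1$. The vertical sections of $T$ over $x$ and over $1-x$ both have length $H=\tau(E-1)/2\geq Ex-1$. The heights $y',y''$ of their lower ends add up to $1$. By convexity of $y\mapsto\ln(1+H/y)$,
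$$
\ln(1+H/y')+\ln(1+H/y'')\geq2\ln(1+2H)\geq2\ln(2Ex-1).
$$
Therefore, by \eqref{hex},
$$
\mu_\cC(T)\geq\frac\pi{12}\int_\kappa^{1/2}\frac{2\ln(2Ex-1)}{x(1-x)}\ed x .
$$
The convex function $m(x)=(E-1)x/(1-x)$ agrees with $2Ex-1$ at $\kappa$ and at $1/2$, so $2Ex-1\geq m(x)$ in between. On $[1/8,1/4]$ we even have $(2Ex-1)/m(x)\geq(2-8/31)\cdot3/4>1.3$. Since $m'/m=1/(x(1-x))$, the integral is at least
$$
\ln^2(E-1)+2\ln(1.3)\ln(7/3)>\ln^2(E-1)+0.44 .
$$
Finally $\ln^2E-\ln^2(E-1)\leq2\ln E/(E-1)<0.23$. Hence $\mu_\cC(T)\geq\frac\pi{12}\ln^2E=\pi R^2/3$.
\end{proof}

\section{From $\delta$-hyperbolicity to an explicit bound on the area}\label{secup}

We now turn to the second inequality.

\begin{theo}\label{up}
If $\delta=\delta(\cC)$ is finite, every ideal triangle has area at most $\frac{\pi^3}{8}(\delta+7)e^\delta$.
\end{theo}

\subsection{Passing to the dual domain}

Eggleston \cite{egg} proved that every plane convex body $Q$ satisfies
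\begin{equation}\label{eggleston}
|Q|\cdot\bigl|\bigl(\tfrac12(Q-Q)\bigr)^\circ\bigr|\geq6,
\end{equation}
where ${}^\circ$ denotes the polar body. The exchange of integrals in the next proof is a special case of Faifman's duality \cite{fai}.

\begin{lema}\label{dual}
Let $T=abc$ be an ideal triangle, with any lifts of its vertices, and let $\Sigma=\{(\xi(a),\xi(b)):\xi\in\Gamma^*,\ \xi(c)=1\}$. Then
$$
\mu_\cC(T)\leq\frac\pi{12}\iint_\Sigma\frac{\mathrm{d}u\ed v}{uv}.
$$
\end{lema}

\begin{proof}
Parametrise the interior of $T$ by $p=xa+yb+c$, with $x,y>0$. Let $Q_p$ be the closure of $\{(u,v)/(1+ux+vy):(u,v)\in\Sigma\}$. It is a convex body, and by \eqref{fins} the norm $F_\cC(p,\cdot)$ is the support function of $\frac12(Q_p-Q_p)$. Thus \eqref{eggleston} gives
$$
h_\cC(p)\leq\frac\pi6|Q_p|=\frac\pi6\iint_\Sigma\frac{\mathrm{d}u\ed v}{(1+ux+vy)^3}.
$$
The integral of $(1+ux+vy)^{-3}$ over $x,y>0$ equals $1/(2uv)$.
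\end{proof}

\subsection{The narrowing of a cusp}

Set
$$
\theta=e^{-\delta},\qquad\Lambda=12\,e^{2\delta},\qquad\rho=\ln(1+2\theta).
$$

\begin{prop}\label{contraction}
Let $abc$ be an ideal triangle, lifted so that some $\zeta\in\Gamma^*$ equals $1$ at $a$, $b$ and $c$. Let $j\geq1$ be an integer and $e^t\geq e^{2\delta}\Lambda^{j+1}$. If $\xi,\eta\in\Gamma^*$ satisfy
$$
\xi(a),\xi(b)\geq e^t\xi(c)>0\qquad\text{and}\qquad\eta(a),\eta(b)\geq e^t\eta(c)>0,
$$
then
$$
\frac{\xi(b)\eta(a)}{\xi(a)\eta(b)}\leq\frac{\coth^2(j\rho/2)}{(1-e^{-t})^{2}}.
$$
\end{prop}

\begin{proof}
We send $c$ to infinity in the vertical direction, and show that the domain widens by a factor $1+2\theta$ each time the height is multiplied by $\Lambda$. For this to work, the left and right ends have to be measured at different heights.

\step{1}{Reduction to a growth estimate}
The forms $X=\xi-\xi(c)\zeta$ and $Y=\eta-\eta(c)\zeta$ vanish at $c$. At $a$ and $b$ we have $(1-e^{-t})\xi\leq X\leq\xi$, and likewise for $Y$ and $\eta$. So it is enough to prove that
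$$
J:=\frac{X(b)Y(a)}{X(a)Y(b)}\leq\coth^2(j\rho/2).
$$
We may assume that $J>1$ and, after rescaling $\xi$, that $X(a)X(b)=Y(a)Y(b)$. Use $(X-Y,\zeta,X+Y)$ as coordinates on $\R^3$. Then $c=(0,1,0)$, while $a$ and $b$ are positive multiples of $(-x_0,y_a,1)$ and $(x_0,y_b,1)$, where $0<x_0<1$ and $J=(1+x_0)^2/(1-x_0)^2$. We must show that $x_0\leq(1+2\theta)^{-j}$.

Put $k=\xi(c)+\eta(c)$ and $y_0=\max(y_a,y_b)$. At $a$ and $b$ we have $k\leq e^{-t}(\xi+\eta)\leq2e^{-t}(X+Y)$. Hence $ky_0\leq2e^{-t}$, and
\begin{equation}\label{ksmall}
k\Lambda^{j+1}y_0\leq2\theta^2 .
\end{equation}
The closed convex set $K=\{(x,y):(x,y,1)\in\Gamma\}$ is stable under upward translations. On it, the functions
$$
\zeta=y,\qquad2\xi=1+x+2\xi(c)y,\qquad2\eta=1-x+2\eta(c)y
$$
are nonnegative. For $y\geq y_0$, the section of $K$ at height $y$ is thus a compact interval $[l(y),r(y)]$, increasing with $y$, and the function $w(y)=r(y/\theta)-l(y)$ satisfies
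$$
2x_0\leq w(y)\leq2+2ky/\theta .
$$
We claim that
\begin{equation}\label{growth}
w(\Lambda y)\geq(1+2\theta)\,w(y)\qquad\text{if }y\geq y_0\text{ and }4ky<\theta^2 .
\end{equation}
By \eqref{ksmall}, the claim applies to $y=y_0,\Lambda y_0,\dots,\Lambda^jy_0$ and gives $2x_0(1+2\theta)^{j+1}\leq2+4\theta$, as required.

\step{2}{A point far from the bottom side}
To prove \eqref{growth}, make an affine change of the abscissa and a dilation of the height, so that $y=1$, $l(1)=0$ and $r(1/\theta)=1$. Put $P=4/\theta^2=\Lambda/3$. The form $\xi+\eta$ now reads $1+k'y$, with $0<k'P<1$. Suppose that \eqref{growth} fails:
\begin{equation}\label{fail}
-l(\Lambda)+\bigl(r(\Lambda/\theta)-1\bigr)<2\theta .
\end{equation}
Both terms on the left are nonnegative.

Consider the ideal triangle with vertices $a'=(0,1,1)$, $b'=(1,1/\theta,1)$ and $c$, and the point $p=(0,P,1)$ of its open side $a'c$. The number $g=-l(P)$ lies in $(0,2\theta)$. A supporting form at $(-g,P,1)$ is positive at $p$ and nonnegative at $c$, so it can be written
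$$
\varphi=x+g+\sigma(y-P)\qquad\text{with }\sigma\geq0 .
$$
We have $\varphi(p)=g$, $\varphi(a')\geq0$ and $\varphi(b')\geq\varphi(a')+1\geq1$.

Let $q=(1-s)a'+sb'$ with $0<s<1$, and let $m=\max_{\psi\in\Gamma^*}\psi(q)/\psi(p)$. The form $\varphi$ gives $m\geq s/(2\theta)$, and the form $\xi+\eta$ gives $m>1/2$. The height of $q$ is therefore at most $1+s/\theta<4m$. Since the height belongs to $\Gamma^*$, formula \eqref{dist} yields
$$
e^{2d_\cC(p,q)}>m\cdot\frac P{4m}=e^{2\delta}.
$$

\step{3}{Crossing the triangle}
By Step 2 and Lemma~\ref{ideal}, some point $q=(1,y_q,1)$ of the side $b'c$ satisfies $d_\cC(p,q)\leq\delta$. By \eqref{dist}, there are $\lambda,\mu>0$ with
$$
\lambda\mu=\theta^2,\qquad p-\lambda q\in\Gamma,\qquad q-\mu p\in\Gamma .
$$
In particular $\lambda y_q\leq P$, that is, $y_q/\mu\leq P/\theta^2$. Put $\tau=2\theta/(1+2\theta)$, $\lambda'=\min(\lambda,\tau)$ and $\mu'=\min(\mu,\tau)$. The cone $\Gamma$ contains the vectors
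\begin{align*}
p-\lambda'q&=(-\lambda',\,y_1,\,1-\lambda'),&y_1&\leq P,\\
\tfrac{\mu'}\mu(q-\mu p)+\bigl(1-\tfrac{\mu'}\mu\bigr)b'&=(1,\,y_2,\,1-\mu'),&y_2&\leq\tau P/\theta^2+1/\theta .
\end{align*}
As $1/(1-\tau)=1+2\theta\leq3$, the corresponding points of $K$ have heights at most $3P=\Lambda$ and $(2P+3)/\theta\leq\Lambda/\theta$ respectively. So \eqref{fail} implies
$$
\frac{\lambda'}{1-\lambda'}+\frac{\mu'}{1-\mu'}<2\theta=\frac\tau{1-\tau}.
$$
This forces $\lambda'=\lambda$ and $\mu'=\mu$. Then $\lambda+\mu<2\theta$, which contradicts $\lambda\mu=\theta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{up}}

Let $T=abc$ be an ideal triangle. By Lemma~\ref{ideal}, some point $p\in ab$ is at distance at most $\delta$ from both $ac$ and $bc$. Use the lifts \eqref{lifts}. By point 1) of Lemma~\ref{square}, some $\zeta\in\Gamma^*$ equals $1$ at $a$, $b$ and $c$. By point 3) and \eqref{lifts}, for every $\xi\in\Gamma^*$, each of the numbers $\xi(a),\xi(b),\xi(c)$ is at most $e^{2\delta}$ times the sum of the two others. We use only these two properties, which are symmetric in $a,b,c$.

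Cut $\Sigma$ into three parts, according to which of $\xi(a),\xi(b),\xi(c)$ is the smallest. Viewed as a measure on the rays of $\Gamma^*$, the measure $\mathrm{d}u\ed v/(uv)$ does not depend on the order of the vertices. So it suffices to bound the measure $I$ of the part $\{u,v\geq1\}$. In the coordinates $t=\ln\min(u,v)$ and $z=\ln(u/v)$, the measure is $\mathrm{d}t\ed z$. Thus $I=\int_0^\infty W(t)\ed t$, where $W(t)$ is the length of the slice at level $t$.

The second property gives $|z|\leq2\delta+\ln2$, so $W(t)\leq4\delta+1.4$ for all $t$. Put $t_j=2\delta+(j+1)\ln\Lambda$. For $j\geq1$ and $t\geq t_j$, Proposition~\ref{contraction} gives
$$
W(t)\leq2\ln\coth(j\rho/2)-2\ln(1-e^{-t}).
$$
Since $e^{t_1}\geq144$, the last term has integral less than $0.1$ over $[t_1,+\infty)$. We also have $\ln\Lambda\leq2\delta+2.5$, $t_1\leq6\delta+5$, $1/\rho\leq(e^\delta+1)/2$, and
\begin{equation}\label{coth}
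\rho\sum_{j\geq1}\ln\coth\frac{j\rho}2\leq\int_0^\infty\ln\coth\frac\tau2\ed\tau=\frac{\pi^2}4 .
\end{equation}
Consequently
\begin{align*}
I&\leq(6\delta+5)(4\delta+1.4)+\frac{\pi^2}2\Bigl(\delta+\frac54\Bigr)(e^\delta+1)+0.1\\
&\leq\frac{\pi^2}2\Bigl(\delta+\frac54\Bigr)e^\delta+24\delta^2+34\delta+14 .
\end{align*}
On $[0,+\infty)$, the function $(24\delta^2+34\delta+14)e^{-\delta}$ is maximal at $\delta=5/4$, where it equals $94e^{-5/4}<27<\frac{23}4\cdot\frac{\pi^2}2$. Hence $I\leq\frac{\pi^2}2(\delta+7)e^\delta$, and Lemma~\ref{dual} gives
$$
\mu_\cC(T)\leq\frac\pi{12}\cdot3\cdot\frac{\pi^2}2(\delta+7)e^\delta=\frac{\pi^3}8(\delta+7)e^\delta .
$$
This proves Theorem~\ref{up}.\qed

\section{Optimality of the two bounds}\label{secex}

In this section $C$ denotes various positive constants. Like the constants in $O(\cdot)$, they do not depend on the parameter $L$ or $\eps$ of the family under consideration.

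\subsection{Domains whose ideal triangles are all small}

\begin{prop}\label{exlow}
For each $L\geq2$ there is a plane convex domain with
$$
\delta(\cC)\geq\tfrac12(L-\ln L)\qquad\text{and}\qquad\cA(\cC)\leq\tfrac\pi{12}L^2+O(L\ln L).
$$
\end{prop}

Taking $L-\ln L=2t$ and using Theorem~\ref{low}, we obtain the first equivalent in Theorem~\ref{main}.

\begin{proof}
Let $M=e^L$ and $r(x)=\max\bigl(\bigl||x|-1\bigr|,1/M\bigr)$. Define an even $C^2$ function $f$ by $f(0)=f'(0)=0$ and
$$
f''(x)=\begin{cases}
r(x)^{-2}&\text{if }|x|\leq1,\\
M/r(x)&\text{if }1\leq|x|\leq2,\\
M&\text{if }|x|\geq2 .
\end{cases}
$$
Then $f(1)=L+\frac12$ and $f'(1)=2M-1$. The set $\cC=\{y>f(x)\}$ is a strictly convex domain with one boundary point at infinity.

\step{1}{The hyperbolicity constant}
Consider the ideal triangle formed by $(\pm1,f(1))$ and the point at infinity. Let $p=(0,f(1))$, and let $q$ lie on the side $x=1$. Formula \eqref{dist}, tested on the forms $y$ and $y-f(1)-f'(1)(x-1)$, gives $e^{2d_\cC(p,q)}\geq f'(1)/f(1)\geq M/L$. The side $x=-1$ is symmetric, so Lemma~\ref{ideal} gives the bound on $\delta(\cC)$.

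\step{2}{The density}
Use the coordinates $x$ and $G=y-f(x)$, and let $m>0$. Then
\begin{equation}\label{dens}
\frac m2\int_{x-m}^{x+m}f''\leq G\quad\Longrightarrow\quad h_\cC\leq\frac1{mG}.
\end{equation}
Indeed, the hypothesis implies $f(x+m)+f(x-m)\leq2y$. So $(x,y)$ is the midpoint of a segment of $\overline\cC$ over $[x-m,x+m]$, and the closed unit ball contains a vector of abscissa $m$. It also contains $(0,2G)$, hence has area at least $4mG$. We shall also use
\begin{equation}\label{ints}
\int_{x-m}^{x+m}f''\leq CM(L+m)\qquad\text{and}\qquad\int_{-2}^2\frac{\mathrm{d}x}{r(x)}=O(L).
\end{equation}

\step{3}{The area of an ideal triangle $T$}
For $|x|\leq2$, the function $f''$ varies by a bounded factor on $[x-r/2,x+r/2]$, where $r=r(x)$. Put $G_0=r^2f''(x)$. Then $G_0=1\leq Mr$ if $|x|\leq1-1/M$, and $G_0=Mr$ otherwise. The following five regions cover $\cC$.

\begin{enumerate}[a)]
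\item $|x|\geq2$. Here $\int_{x-m}^{x+m}f''\leq CMLm$ for all $m>0$, so \eqref{dens} gives $h_\cC\leq C\sqrt{ML}\,G^{-3/2}$. By Lemma~\ref{graph}, the part of $T$ in this region has area $O(\sqrt L)$.

\item $|x|\leq2$ and $G\leq G_0$. Taking $m=\sqrt{G/f''(x)}/C$ gives $h_\cC\leq C\sqrt{f''(x)}\,G^{-3/2}$. Cut $[-2,2]$ into $O(L)$ intervals on each of which $f''$ varies by a factor at most $2$. By Lemma~\ref{graph}, the part of $T$ in this region has area $O(L)$.

\item $|x|\leq2$ and $G\in[G_0,2LG_0]\cup[Mr,LMr]$. Taking $m=r/C$ gives $h_\cC\leq C/(rG)$. The whole region has area $O(L\ln L)$.

\item $|x|\leq2$ and $G\geq LMr$. By \eqref{ints} we may take $m$ equal to $\min\bigl(G/(ML),\sqrt{G/M}\bigr)/C$. Then $h_\cC\leq C(MLG^{-2}+\sqrt M\,G^{-3/2})$, whose integral in $G$ is $O(1/r)$. The whole region has area $O(L)$.

\item $|x|<1-1/M$ and $2L<G<Mr$, where $r=1-|x|$. We compare $\cC$ with the half-strip $\{|x|<1,\ y>f(1)\}$ which it contains. As $y-f(1)\geq G-f(1)\geq1$, formula \eqref{hex} bounds the area of the region by
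$$
2\cdot\frac\pi6\int_{1/M}^1\frac{\ln(Mr)}{r(2-r)}\ed r=\frac\pi{12}L^2+O(L).
$$
\end{enumerate}
Adding the five contributions ends the proof.
\end{proof}

\subsection{Domains with a very large ideal triangle}

Fix $u_0\in(0,1)$; from now on the constants may depend on $u_0$. Let $T_0$ be an equilateral triangle. At each vertex choose affine coordinates, with the $y$-axis along the bisector and the $x$-axis perpendicular to it, in which $T_0$ is locally the sector $\{|x|\leq u_0y\}$. Replace the sides of $T_0$ by smooth arcs of positive curvature which coincide with $y=|x|+x^2$ near the vertices. They bound a convex domain $\cC_0\supset\operatorname{int}T_0$ with three corners.

Let $r_0>0$ be small, and let $\chi$ be a smooth cut-off function, equal to $1$ on $[-r_0,r_0]$ and supported in $[-2r_0,2r_0]$. Near each corner, replace the boundary by the graph of
$$
|x|+x^2+\chi(x)\bigl(|x|^{1+\eps}-|x|\bigr).
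$$
Away from the corners this perturbation tends to $0$ in the $C^2$ topology as $\eps\to0$. So for small $\eps>0$ we obtain a strictly convex domain $\cC_\eps$, in which $T_0$ is an ideal triangle. Near each vertex of $T_0$, its boundary is $y=|x|^{1+\eps}+x^2$, $|x|\leq r_0$.

\begin{prop}\label{exarea}
We have
$$
\liminf_{\eps\to0}\ \eps\,\mu_{\cC_\eps}(T_0)\geq\frac\pi2\int_0^\infty\ln\frac{e^\tau+u_0}{e^\tau-u_0}\ed\tau .
$$
\end{prop}

\begin{prop}\label{exdelta}
With $L=\ln(1/\eps)$, we have $e^{\delta(\cC_\eps)}\leq(1+o(1))/(\eps L)$ as $\eps\to0$.
\end{prop}

These two propositions complete the proof of Theorem~\ref{main}. Indeed, fix $\lambda>1$ and take $\eps=\lambda/(te^t)$. Proposition~\ref{exdelta} gives $\delta(\cC_\eps)e^{\delta(\cC_\eps)}\leq(1+o(1))/\eps$, so $\delta(\cC_\eps)\leq t$ for large $t$. By \eqref{coth}, the right-hand side in Proposition~\ref{exarea} tends to $\pi^3/8$ as $u_0\to1$. Letting $t\to+\infty$, then $\lambda\to1$ and $u_0\to1$, and using Theorem~\ref{up}, we obtain the second equivalent.

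\begin{proof}[Proof of Proposition \ref{exarea}]
Near a vertex, write the points of $T_0$ as $(uy,y)$, with $|u|\leq u_0$ and $y=e^{-\tau/\eps}$. The Lebesgue measure becomes $\eps^{-1}y^2\ed u\ed\tau$. For fixed $\tau>0$, the dilated domain $y^{-1}\cC_\eps$ converges on compact sets to the cone $\{(X,Y):|X|<e^\tau Y\}$. By \eqref{hex},
$$
y^2h_{\cC_\eps}(uy,y)=h_{y^{-1}\cC_\eps}(u,1)\longrightarrow\frac\pi{12}\cdot\frac{2e^\tau}{e^{2\tau}-u^2}.
$$
The integral of this limit over $|u|\leq u_0$ is $\frac\pi6\ln\frac{e^\tau+u_0}{e^\tau-u_0}$. We conclude by Fatou's lemma at each of the three vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exdelta}]
Suppose that, for some $\lambda>1$ and along a sequence $\eps\to0$, we have $\delta(\cC_\eps)>\ln(1/\vartheta)$, where $\vartheta=\eps L/\lambda$. We pass to subsequences freely. We shall locate the triangle given by Lemma~\ref{matrix}, rescale around it in the manner of Benz\'ecri \cite{bz}, and show that the entries of the table cannot all be as small as that lemma asserts.

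\step{1}{The triangle contains a large ball}
Take $T=abc$ and $\alpha,\beta,\gamma$ from Lemma~\ref{matrix}, with $\kappa=\vartheta^2$. After dividing $c$ by $\vartheta$ and multiplying $\gamma$ by $\vartheta$, the table becomes
\begin{equation}\label{table}
\begin{pmatrix}
1-\vartheta^2&\vartheta^2&\vartheta\\
\vartheta^2&1-\vartheta^2&\vartheta\\
\vartheta\gamma_a&\vartheta\gamma_b&1
\end{pmatrix}=\mathrm{Id}+O(\vartheta).
\end{equation}
The three forms take the same value at $\omega=a+b+c$. If $d_{\cC_\eps}(\omega,z)\leq R$, their values at $z$ have ratios at most $e^{2R}$, by \eqref{dist}. Inverting \eqref{table}, we see that if $e^{2R}\leq1/(C\vartheta)$, the coordinates of $z$ in the basis $(a,b,c)$ are positive, with ratios at most $3e^{2R}$. In particular, $T$ contains the ball of centre $\omega$ and radius $\frac12\ln(1/\vartheta)-C$.

\step{2}{Position of the centre}
The points $\omega$ converge to a point of $\overline{\cC_0}$. This limit is on the boundary, since otherwise the triangles $T$ would converge to $\overline{\cC_0}$, which is not a triangle. In fixed coordinates centred at the limit, $\cC_\eps$ is locally the epigraph of a function $f$, and $\omega=(s,f(s)+G)$ with $s,G\to0$.

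Fix $C_0\geq1$. Suppose that $m\to0$, that $k\leq f''\leq C_0k$ on $[s-2m,s+2m]$, and that $2C_0km^2\leq G$. We claim that
\begin{equation}\label{flat}
km^2=O(\vartheta G).
\end{equation}
The segment over $[s-2m,s+2m]$ passing through $\omega$ with slope $f'(s)$ lies in $\overline{\cC_\eps}$, at height at most $G$ above the graph. Its middle half is within distance $\frac12\ln3$ of $\omega$. Moving a point of this half vertically, so as to multiply its height above the graph by $u<1$, costs a distance $\frac12\ln(1/u)+o(1)$. By Step 1, the lower boundary of $T$ thus lies between $f$ and $f+O(\vartheta G)$ over $[s-m,s+m]$. It is affine on a subinterval of length $m$, and \eqref{flat} follows from $f''\geq k$.

If the limit of $\omega$ were not a corner, we could take $k$ constant and $m=\sqrt{G/(2C_0k)}$, contradicting \eqref{flat}. So it is a corner, and we use the coordinates in which $f(x)=|x|^{1+\eps}+x^2$. If $s\neq0$, let $k$ be the minimum of $f''$ on $\{|x-s|\leq|s|/2\}$, and take $C_0=3$ and $m=\min\bigl(|s|/4,\sqrt{G/(6k)}\bigr)$. Then \eqref{flat} forces $m=|s|/4$, and gives $\eps|s|^{1+\eps}=O(\vartheta G)$. In all cases,
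\begin{equation}\label{axis}
|s|^{1+\eps}=O(LG).
\end{equation}

\step{3}{Rescaling}
Define $\sigma\to0$ by $\sigma^{1+\eps}=|s|^{1+\eps}+G$, and apply the map $(x,y)\mapsto(x/\sigma,y/\sigma^{1+\eps})$. The boundary now contains the graph of
$$
g(x)=|x|^{1+\eps}+\nu x^2,\qquad|x|\leq r_0/\sigma,\qquad\text{where }\nu=\sigma^{1-\eps}\to0 .
$$
At the ends of this graph, $|g'|$ and $g(x)/|x|$ are at least $1+r_0/2$. By convexity, $y\geq(1+r_0/2)|x|$ on the rest of the boundary. The tangents at $x=\pm1$ show that the domain lies in $\{y>|x|-\eps-\nu\}$. Hence it converges, in the projective plane, to the triangle $\Delta=\{y>|x|\}$. We lift $(x,y)$ to $(x,y,1)$ and identify linear forms with affine functions.

Write $O^*(u)$ for a quantity bounded by $L^Cu$. The abscissa of $\omega$ is now in $[-1,1]$, and by \eqref{axis} its height above the graph is between $1/(CL)$ and $1$. Moving it first vertically to the line $y=3$, we see that it is at distance $O(\ln L)$ from $\omega'=(0,1,1)$. By Step 1, the coordinates of $\omega'$ in the basis $(a,b,c)$ are positive, with ratios $O^*(1)$. Rescale the lifts so that $\omega'=a+b+c$, and the forms so that the diagonal entries of \eqref{table} equal $1$. Then all off-diagonal entries are $O^*(\eps)$, the entries $\alpha(b)$ and $\beta(a)$ are $O^*(\eps^2)$, and the product of two off-diagonal entries in symmetric positions is at most $(1+o(1))\vartheta^2$.

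The triangle $T$ contains balls centred at $\omega'$ whose radii tend to infinity, so it converges to $\overline\Delta$. Up to order, $a,b,c$ therefore converge to $(0,0,1)$ and $\frac12(\pm1,1,0)$, and the forms converge to the dual basis $1$, $y\pm x$. In particular the three vertices lie on the graph of $g$. After multiplication by factors with positive limits, we may rename the vertices and the forms as
\begin{align*}
v_0&=(x_0,g(x_0),1),&v_\pm&=x_\pm^{-1}(\pm x_\pm,g(x_\pm),1),\\
\ell_0&=1+Px+Qy,&\ell_\pm&=y\mp s_\pm x+t_\pm .
\end{align*}
Here $s_\pm\to1$, $t_\pm\geq0$, $x_\pm\to+\infty$ and $g(x_\pm)/x_\pm\to1$. It follows that $x_\pm^\eps\to1$ and $\nu x_\pm\to0$, so that $2x_\pm\leq r_0/\sigma$. Since $\ell_\pm(v_\mp)\to2$, the estimates on the table read as follows.
\begin{enumerate}[(i)]
\item $\ell_0(v_\pm)$, $\ell_\pm(v_0)$ and $\ell_\pm(v_\pm)$ are $O^*(\eps)$.
\item In one of the three pairs
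$$
\{\ell_+(v_+),\ell_-(v_-)\},\quad\{\ell_0(v_-),\ell_+(v_0)\},\quad\{\ell_0(v_+),\ell_-(v_0)\},
$$
both numbers are $O^*(\eps^2)$.
\item $\ell_+(v_+)\,\ell_-(v_-)\leq(4+o(1))\vartheta^2$.
\end{enumerate}

\step{4}{Three inequalities}
Define $z_\pm>0$ by $g'(z_\pm)=s_\pm$. We have $z_\pm^\eps\geq1-o(1)$: this is clear if $z_\pm\geq1$, and otherwise $(1+\eps)z_\pm^\eps\geq s_\pm-2\nu$. As $\ell_+$ is nonnegative at $(z_+,g(z_+))$, Taylor's formula gives
\begin{equation}\label{taylor}
\ell_+(x,g(x))\geq\int_{z_+}^x(x-u)g''(u)\ed u,\qquad g''(u)\geq\eps|u|^{\eps-1}+2\nu .
\end{equation}
Each inequality below also holds with the signs $+$ and $-$ exchanged. The first one is
\begin{equation}\label{in1}
\eps z_+\leq C\bigl(\ell_+(v_0)+\eps\,\ell_-(v_0)\bigr).
\end{equation}
Indeed, if $x_0\leq z_+/2$, then \eqref{taylor} gives $\ell_+(v_0)\geq\eps z_+^{1+\eps}/8$. Otherwise $\ell_-(v_0)\geq s_-x_0\geq s_-z_+/2$.

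The second one is
\begin{equation}\label{in2}
1/x_+\leq C\bigl(\ell_0(v_+)+(\eps+\nu x_+)\,\ell_0(v_-)\bigr).
\end{equation}
To see it, write that $\ell_0$ is nonnegative at $(2x_+,g(2x_+))$:
$$
1\leq2x_+\ell_0(v_+)+Q\bigl(g(2x_+)-2g(x_+)\bigr).
$$
Here $0\leq g(2x_+)-2g(x_+)\leq C(\eps+\nu x_+)x_+$. Moreover, if $Q>0$, then $2Q\leq\ell_0(v_+)+\ell_0(v_-)$, because $g(x_\pm)\geq x_\pm$. This proves \eqref{in2}.

By (i), \eqref{in1} and \eqref{in2}, we have $z_\pm=O^*(1)$ and $1/x_\pm=O^*(\eps)$. In particular $x_\pm/z_\pm\to+\infty$. So \eqref{taylor} at $x=x_+$ gives the third inequality,
\begin{equation}\label{in3}
\ell_+(v_+)\geq(1-o(1))\Bigl(\eps\ln\frac{x_+}{z_+}+\nu x_+\Bigr).
\end{equation}

\step{5}{Conclusion}
By \eqref{in3} and (i), we have $\nu x_\pm=O^*(\eps)$. Inequality \eqref{in3} also excludes the first pair in (ii). By symmetry, we may assume that $\ell_0(v_-)$ and $\ell_+(v_0)$ are $O^*(\eps^2)$. Then \eqref{in1} gives $z_+=O^*(\eps)$, and the symmetric form of \eqref{in2} gives $1/x_-=O^*(\eps^2)$. Together with the bounds of Step 4, this shows that both $z_+/x_+$ and $z_-/x_-$ are $O^*(\eps^2)$. Hence $\ln(x_\pm/z_\pm)\geq(2-o(1))L$, and \eqref{in3} yields
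$$
\ell_+(v_+)\,\ell_-(v_-)\geq(4-o(1))\,\eps^2L^2=(4-o(1))\,\lambda^2\vartheta^2 .
$$
Since $\lambda>1$, this contradicts (iii).
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lema}\label{ideal}
Let $\cC$ be a strictly convex plane domain and $\delta=\delta(\cC)$.
\begin{enumerate}[1)]
\item If $0<R<\delta$, there are an ideal triangle and a point of one of its open sides at distance more than $R$ from the two other sides.
\item If $\delta$ is finite and $abc$ is an ideal triangle, every point of the open side $ab$ is at distance at most $\delta$ from a point of $ac\cup bc$. Some point of $ab$ is at distance at most $\delta$ from both $ac$ and $bc$.
\end{enumerate}
\end{lema}

\begin{proof}
1) There is a triangle $abc$ with vertices in $\cC$, necessarily nondegenerate, and a point $p\in ab$ with the required property. Push $a$, $b$ and $c$ to the boundary along the rays issued from $p$. Any segment from $p$ to one of the two other sides of the new triangle meets $ac\cup bc$, so the distance does not decrease.

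2) Shrink $abc$ by a homothety centred at the given point $p$. One of the two sides not containing $p$ then meets the closed ball of centre $p$ and radius $\delta$. This ball is compact, so we may let the ratio tend to $1$. Thus the two closed sets $\{d_\cC(\cdot,ac)\leq\delta\}$ and $\{d_\cC(\cdot,bc)\leq\delta\}$ cover the open side $ab$. By strict convexity, a supporting form at $a$ is positive on the closed segment $bc$. So \eqref{dist} shows that $d_\cC(p,bc)\to+\infty$ as $p\to a$, and similarly $d_\cC(p,ac)\to+\infty$ as $p\to b$. Both sets therefore meet the open side, and by connectedness they have a common point on it.
\end{proof}

\begin{lema}\label{graph}
Let $f\colon\R\to\R$ be convex, superlinear and of class $C^2$, with $f''\geq k>0$ on an interval $J$. Every ideal triangle $T$ of $\{y>f(x)\}$ satisfies
$$
\iint_{T\cap(J\times\R)}\frac{\sqrt k\ed x\ed y}{(y-f(x))^{3/2}}\leq4\sqrt2\,\pi .
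$$
\end{lema}

\begin{proof}
The lower boundary of $T$ over $J$ consists of at most two segments. Let $y=\ell(x)$, $x_1\leq x\leq x_2$, be one of them. The function $\ell-f$ is nonnegative and its second derivative is at most $-k$, so $\ell-f\geq\frac k2(x-x_1)(x_2-x)$. The contribution of this segment is therefore at most
$$
\int_{x_1}^{x_2}\frac{2\sqrt k\ed x}{\sqrt{\ell(x)-f(x)}}\leq\int_{x_1}^{x_2}\frac{2\sqrt2\ed x}{\sqrt{(x-x_1)(x_2-x)}}=2\sqrt2\,\pi ,
$$
which proves the lemma.
\end{proof}

\end{document}
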